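# An explicit planar map with one periodic point and prescribed indices of iterates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Corbato proved that every integer sequence satisfying the Dold relations is the sequence of fixed point indices of the iterates of a continuous map of $\mathbb R^d$, $d\ge2$, whose only periodic point is the origin. We give a short proof. The map is defined by a two-line formula, its periodic rays can be listed by inspection, and the indices are read off from one winding number. A small change in the formula makes the map Lipschitz, and $C^\infty$ away from the origin.

## 1. Introduction

If $0$ is an isolated fixed point of a continuous map $g:\mathbb R^d\to\mathbb R^d$, its index $\operatorname{ind}(g,0)$ is the local degree of $\mathrm{id}-g$ at $0$. Dold [3] proved that the sequence $I_n=\operatorname{ind}(f^n,0)$, when defined, has the form

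$$I_n=\sum_{k\mid n}k\,a_k\qquad\text{with all }a_k\in\mathbb Z. \tag{1}$$

This condition is known as the *Dold relations*. By Möbius inversion it says that $n$ divides $\sum_{k\mid n}\mu(n/k)I_k$ for every $n$. We prove the following converse.

**Theorem 1** (Hernández-Corbato [6]). *Let $d\ge 2$ and let $(I_n)_{n\ge1}$ satisfy the Dold relations. There is a continuous map $f:\mathbb R^d\to\mathbb R^d$ whose only periodic point is the fixed point $0$, and such that $\operatorname{ind}(f^n,0)=I_n$ for all $n\ge1$.*

### Earlier work

Babenko and Bogatyi [1] realized every sequence (1) by a homeomorphism in dimension 3. Graff and Nowak-Przygodzki [4] did so by a continuous map in dimension 2. In both constructions other periodic points accumulate at the fixed point. For later work on homeomorphisms in dimension at least 3, including the results of Ruiz del Portal and Salazar that remove this accumulation, see [5] and its introduction.

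The essential case of Theorem 1 is $d=2$, and the only earlier proof of it that I know is in [6]. That proof starts from angle doubling, blows up periodic orbits into cycles of intervals, and inserts model maps in the corresponding sectors. The rays on which the sectors accumulate are neither expanded nor contracted, so none of them may be periodic. One therefore needs orbits of every period whose accumulation set contains no periodic point. These are obtained by symbolic dynamics from the cube-freeness of the Prouhet–Thue–Morse sequence.

### What is new

The proof in Section 2 needs no aperiodic accumulation set. It uses no symbolic dynamics, no combinatorics on words and no blow-up. In the plane, its only topological tool is the winding number.

The idea is to let the cycles of rays accumulate on an *expanding* fixed ray. A cycle of length $k$ spends $k-1$ steps in a sector where both the radius and the angle are doubled. Its remaining step cancels this gain with a factor $2^{1-k}$. All the information about $a_k$ is put into that one step. Since $\sum_k 2^{1-k}<\infty$, the map is continuous however fast the $a_k$ grow.

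The construction also gives a stronger statement, which I have not found in the literature.

**Theorem 2.** *The map in Theorem 1 can be chosen Lipschitz on $\mathbb R^d$, of class $C^\infty$ on $\mathbb R^d\setminus\{0\}$, and positively homogeneous: $f(tx)=tf(x)$ for $t\ge0$.*

Shub and Sullivan [8] proved that the index sequence of a $C^1$ map is bounded. By Theorem 2, only the Dold relations survive if smoothness fails at the fixed point alone.

Some ingredients are borrowed. The use of a separate family of sectors for each $a_k$ follows [4, 6]. As in [6], the map is a skew product in polar coordinates, and an expanded ray contributes $+1$ or $-1$ to the index according as its angle is repelling or attracting. The map $z\mapsto 2z^2/|z|$, which doubles radius and angle, is the well-known example from [8]. Producing long cycles that linger near a repelling point is the classical homoclinic mechanism, as in [7]. No result of these papers is used in the proofs.

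## 2. Proof of Theorem 1

Put $b_1=a_1-2$ and $b_k=a_k$ for $k\ge2$, so that

$$I_n=2+\sum_{k\mid n}k\,b_k .$$

Until the last step we work in $\mathbb R^2=\mathbb C$.

### Step 1. The map

The intervals $J_k=\big[\tfrac32+\tfrac1{2k+2},\ \tfrac32+\tfrac1{2k+1}\big]$, $k\ge1$, are pairwise disjoint and lie in $(\tfrac32,2)$. Let $u_k$ be the affine function on $J_k$ that equals $0$ at the left endpoint and $2\pi b_k$ at the right endpoint. Choose $\varepsilon_k>0$ with $\varepsilon_k|u_k'|<1$, and define on $J_k$

$$h_k(\theta)=\theta-\varepsilon_k\sin u_k(\theta),\qquad \rho_k(\theta)=1-\cos u_k(\theta).$$

Then $h_k'>0$ and $h_k$ fixes both endpoints, so $h_k$ is an increasing bijection of $J_k$. The function $\rho_k$ takes values in $[0,2]$ and vanishes at both endpoints.

Let $\rho_0:\mathbb R\to[0,2]$ be continuous, equal to $2$ for $|\theta|\le1$ and to $0$ for $|\theta|\ge\frac32$. Define $h,\rho:\mathbb R\to\mathbb R$ by

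$$\big(h(\theta),\rho(\theta)\big)=
\begin{cases}
2^{1-k}\big(h_k(\theta),\ \rho_k(\theta)\big)&\text{if }\theta\in J_k,\\[2pt]
\big(2\theta,\ \rho_0(\theta)\big)&\text{if }\theta\notin\bigcup_kJ_k,
\end{cases} \tag{2}$$

and set

$$f(re^{i\theta})=r\,\rho(\theta)\,e^{ih(\theta)}\qquad(r\ge0,\ |\theta|\le\pi). \tag{3}$$

Note that $h$ acts on the real line: we do not reduce it modulo $2\pi$.

Although $h$ is discontinuous, $f$ is continuous. Indeed,

$$\rho(\theta) e^{ih(\theta)}=\rho_0(\theta)e^{2i\theta}+\sum_{k\ge1}\varphi_k(\theta), \tag{4}$$

where $\varphi_k$ equals $\rho e^{ih}$ on $J_k$ and $0$ elsewhere. Each $\varphi_k$ is continuous, because $\rho_k$ vanishes at the endpoints of $J_k$, and $|\varphi_k|\le 2^{2-k}$. So the series converges uniformly. The function (4) is thus continuous and bounded, and it vanishes near $\pm\pi$. Hence (3) defines a continuous map of $\mathbb C$ with $f(0)=0$.

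### Step 2. The periodic rays

Put $R_n(\theta)=\prod_{j=0}^{n-1}\rho(h^j(\theta))$. Wherever $\rho\ne0$ we have $|h|<3<\pi$. So (3) can be iterated as it stands until the orbit falls on the origin, where it stays. This gives

$$f^n(re^{i\theta})=r\,R_n(\theta)\,e^{ih^n(\theta)},$$

with $|h^n(\theta)|<\pi$ whenever $R_n(\theta)\neq0$. Consequently, for $z=re^{i\theta}\neq0$ with $|\theta|\le\pi$, and for $\lambda>0$,

$$f^n(z)=\lambda z\iff h^n(\theta)=\theta\ \text{ and }\ R_n(\theta)=\lambda. \tag{5}$$

We now list all cycles (periodic orbits) of $h$. The *weight* of a cycle is the product of $\rho$ over its points, and its *multiplier* is the product of $h'$.

A cycle that meets no $J_k$ is a cycle of $\theta\mapsto2\theta$ on $\mathbb R$, so it is $\{0\}$.

Now let $\theta\in J_k$. Its next $k$ images are

$$2^{1-k}h_k(\theta),\ \ 2^{2-k}h_k(\theta),\ \ \dots,\ \ h_k(\theta),$$

because all but the last of these points lie in $(0,1)$, where $h$ doubles and $\rho=2$. The orbit therefore first returns to $J_k$ at time $k$, and

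$$h^k=h_k,\qquad R_k=\rho_k\qquad\text{on }J_k. \tag{6}$$

Every periodic point of an increasing map of an interval is fixed. So $\theta$ lies on a cycle of $h$ exactly when $\sin u_k(\theta)=0$. That cycle has length $k$ and meets $\bigcup_l J_l$ only at $\theta$. There are two cases.

- If $\cos u_k(\theta)=1$, the weight is $0$.
- If $\cos u_k(\theta)=-1$, the weight is $2$. This happens at exactly $|b_k|$ points of $J_k$, all interior. The map $h$ is smooth near such a cycle, and the multiplier is $h_k'(\theta)=1+\varepsilon_ku_k'(\theta)$.

Thus the cycles of nonzero weight are the following.

| cycles | number | length | weight | multiplier |
|---|---|---|---|---|
| $\{0\}$ | $1$ | $1$ | $2$ | $2$ |
| through $J_k$, if $b_k>0$ | $b_k$ | $k$ | $2$ | $>1$ |
| through $J_k$, if $b_k<0$ | $-b_k$ | $k$ | $2$ | in $(0,1)$ |

If $h^n(\theta)=\theta$, then $\theta$ lies on a cycle of some length $k\mid n$, and $R_n(\theta)$ is its weight raised to the power $n/k$. No cycle has weight $1$. By (5) with $\lambda=1$, **the origin is the only periodic point of $f$.**

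### Step 3. The indices

Fix $n$ and consider the continuous closed curve

$$w(\theta)=e^{-i\theta}f^n(e^{i\theta})=R_n(\theta)\,e^{i(h^n(\theta)-\theta)},\qquad -\pi\le\theta\le\pi .$$

Since $0$ is the only fixed point of $f^n$, its index is the winding number about $0$ of

$$e^{i\theta}-f^n(e^{i\theta})=e^{i\theta}\big(1-w(\theta)\big).$$

Winding numbers add under multiplication, so $\operatorname{ind}(f^n,0)=1+W$, where $W$ is the winding number of $w$ about $1$. We compute $W$ in the usual way, as the number of upward crossings of the half-line $(1,\infty)$ minus the number of downward crossings.

By (5), $w(\theta_0)\in(1,\infty)$ exactly when $\theta_0$ lies on a cycle from the table whose length $k$ divides $n$. There are finitely many such $\theta_0$, all in $[0,2)$. Near each of them, $\operatorname{Im}w(\theta)$ has the sign of $h^n(\theta)-\theta$. By the chain rule, this function has derivative $m^{n/k}-1$ at $\theta_0$, where $m$ is the multiplier of the cycle. So $w$ crosses the half-line upward if $m>1$ and downward if $0<m<1$.

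The cycle $\{0\}$ therefore contributes $+1$ to $W$. For each $k\mid n$, the cycles in the table through $J_k$ have $k|b_k|$ points in all, and each point contributes the sign of $b_k$. Hence

$$\operatorname{ind}(f^n,0)=1+1+\sum_{k\mid n}k\,b_k=I_n .$$

### Step 4. Higher dimensions

On $\mathbb C\times\mathbb R^{d-2}$ take $F(z,y)=(f(z),0)$, as in [6]. Its only periodic point is the origin. The map $\mathrm{id}-F^n=(\mathrm{id}-f^n)\times\mathrm{id}$ has the same local degree as $\mathrm{id}-f^n$. This proves Theorem 1. $\qquad\blacksquare$

## 3. Proof of Theorem 2

We keep formulas (2) and (3), take $\rho_0$ smooth, and change the functions on $J_k$. Fix smooth functions $\chi,\tau:[0,1]\to[0,1]$ such that

- $\chi=0$ near $0$ and near $1$, and $\chi=1$ on $[\frac13,\frac23]$;
- $\tau=0$ on $[0,\frac13]$, $\tau'>0$ on $(\frac13,\frac23)$, and $\tau=1$ on $[\frac23,1]$.

Let $t_k:J_k\to[0,1]$ be the increasing affine bijection. Its slope is $(2k+1)(2k+2)\le12k^2$. Put

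$$u_k=2\pi b_k\,(\tau\circ t_k),\qquad h_k(\theta)=\theta-\varepsilon_k\sin u_k(\theta),\qquad \rho_k=(\chi\circ t_k)\,(1-\varepsilon_k\cos u_k).$$

Here $\varepsilon_k\in(0,1)$ is so small that the derivatives of $\varepsilon_ke^{iu_k}$ of orders $1,\dots,k$ have modulus at most $\frac12$. In particular $\varepsilon_k|u_k'|\le\frac12$, so $h_k$ is again an increasing bijection of $J_k$ with $h_k'>0$.

**Regularity.** Each $\varphi_k$ in (4) is now smooth on $\mathbb R$. Fix $q\ge1$. For $k\ge q$, the functions $h_k$ and $1-\varepsilon_k\cos u_k$ and their derivatives up to order $q$ are bounded by $2$. The product and chain rules give

$$\|\varphi_k\|_{C^q}\le C_q\,k^{2q}\,2^{-k}\qquad(k\ge q),$$

with $C_q$ independent of $k$. So (4) converges in every $C^q$ norm, and $f$ is $C^\infty$ away from $0$. By (3), $f$ is positively homogeneous. Its derivative is then constant along rays, hence bounded, so $f$ is Lipschitz.

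**Periodic points and indices.** Statements (5) and (6) hold as before, and the cycles through $J_k$ again correspond to the zeros of $\sin u_k$.

- Where $\cos u_k=1$, the weight is at most $1-\varepsilon_k<1$.
- There are exactly $|b_k|$ points where $\cos u_k=-1$, all in the open middle third of $J_k$. At these points the weight is $1+\varepsilon_k>1$, the multiplier is $1+\varepsilon_ku_k'>0$, and $u_k'$ has the sign of $b_k$.

No cycle has weight $1$, so $0$ is the only periodic point. Only cycles of weight greater than $1$ make $w$ meet $(1,\infty)$. Their numbers, lengths and multipliers are as in the table, so Step 3 gives $\operatorname{ind}(f^n,0)=I_n$.

**Higher dimensions.** On $\mathbb C\times\mathbb R^{d-2}$ put

$$F(z,y)=\Big(\tfrac12\,\rho_0\big(|y|^2/|z|^2\big)\,f(z),\ 0\Big)\quad\text{for }z\ne0,\qquad F(0,y)=0 .$$

This map vanishes near every point $(0,y)$ with $y\neq0$, so it is smooth away from the origin. It is positively homogeneous, hence Lipschitz. It takes values in $\mathbb C\times\{0\}$ and agrees with $f$ there, so its only periodic point is the origin. For the same reason, each map $(z,y)\mapsto F^n(z,sy)$, $0\le s\le1$, fixes only the origin. This homotopy joins $F^n$ to $(z,y)\mapsto(f^n(z),0)$, which has index $I_n$ by Step 4. $\qquad\blacksquare$
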